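\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\om}{\omega}
\newcommand{\ux}{\underline{x}}
\newcommand{\off}{\iint_{x\neq y}}

\begin{document}

\title[A heat-kernel proof of Coulomb mean-field convergence]{A Heat-Kernel Proof of Mean-Field Convergence for Coulomb Systems with Bounded Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rosenzweig estimated the modulated energy between a conservative first-order Coulomb system in $\R^d$, $d\geq3$, and a merely bounded solution of its mean-field equation. We give a short, self-contained proof of this estimate, in scale-invariant form and with the error $N^{-2/(d^2-2)}$ improved to $N^{-2/d}$. The proof cuts the heat-kernel representation of the potential in two. The key inequality then follows from a pointwise bound for Gaussians, Plancherel's theorem, and one integration by parts. A further short argument removes the restriction to short times from the resulting mean-field limit.
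\end{abstract}

\maketitle

\section{Introduction}

\subsection{Coulomb systems}
Fix $d\geq3$ and a real antisymmetric $d\times d$ matrix $\J\neq0$. Let $\g(x)=c_d|x|^{2-d}$ be the fundamental solution of $-\Delta$. The particle system studied here is
\begin{equation}\label{eq:ode}
\dot x_i=\J b_i,\qquad b_i:=\frac1N\sum_{j\neq i}\nabla\g(x_i-x_j),\qquad 1\leq i\leq N,
\end{equation}
started from distinct points. Its energy
\[
H_N:=\frac1{2N^2}\sum_{i\neq j}\g(x_i-x_j)
\]
is constant, because $\dot H_N=\frac1N\sum_i b_i\cdot\J b_i=0$. Hence the particles never meet, and the solution $\ux_N=(x_1,\dots,x_N)$ is global. For large $N$, the empirical measure $\om_N:=\frac1N\sum_i\delta_{x_i}$ should be close to a solution of
\begin{equation}\label{eq:pde}
\partial_t\om+\nabla\cdot(u\om)=0,\qquad u=\J\nabla\g*\om,\qquad \om|_{t=0}=\om^0 .
\end{equation}
Closeness is measured by the \emph{modulated energy}
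\begin{equation}\label{eq:F}
F_N(t):=\off\g(x-y)\,d(\om_N-\om)(t,x)\,d(\om_N-\om)(t,y).
\end{equation}
The natural class for \eqref{eq:pde}, as in Yudovich's theory of the planar Euler equation \cite{Yud}, is that of bounded densities. In this class $u$ need not be Lipschitz.

\subsection{Prior results}
The modulated-energy method comes from work of Serfaty \cite{Ser17} and Duerinckx \cite{Due}. Serfaty \cite{Ser20} used it to derive \eqref{eq:pde} from \eqref{eq:ode} when $u$ is Lipschitz. Rosenzweig dispensed with that hypothesis, first in the plane \cite{Ros2D} and then for $d\geq3$ \cite{Ros}. With $M:=\|\om^0\|_{L^\infty}$ and $L_0:=\ln N+\ln_+(N^2H_N)$, the main estimate of the latter paper \cite[Theorem 1.1]{Ros} is
\begin{equation}\label{eq:Ros}
|F_N(t)|\leq\Big(|F_N(0)|+Ct(M+M^2)L_0N^{-\frac{2}{d^2-2}}\Big)e^{CtML_0}.
\end{equation}
It gives convergence for short times when $F_N(0)$ decays like a power of $N$.

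The hard step in this method is a \emph{commutator estimate}, which bounds the derivative of the modulated energy along a Lipschitz vector field by the modulated energy itself. For the Coulomb potential it is known with the optimal error $N^{-2/d}$ \cite{LS,Ser23,Ros23,RS}. We are aware of two kinds of proof. In the first, the charges are smeared, a continuum estimate is applied, and the smearing is undone \cite{Ser20,Ros,NRS,RS,LR}. The sharp versions use radii adapted to the nearest neighbor of each particle. In the second, due to Hess-Childs, Rosenzweig, and Serfaty \cite{HCRS25}, the potential is written as an average of Bessel kernels, and each kernel is treated by Kato--Ponce estimates and an extension to one more dimension. This covers all Riesz potentials, but it requires a higher Sobolev norm of the vector field.

Convergence on arbitrary time intervals without a Lipschitz velocity is proved in \cite{HCRS26} for densities in critical Sobolev spaces, and in \cite{JQWZ} for the Coulomb gradient flow with bounded density. The latter uses the dissipation, which \eqref{eq:ode} lacks, and takes the Lipschitz commutator estimate as an input.

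\subsection{Overview of main results}
Our purpose is to prove Rosenzweig's theorem from scratch, commutator estimate included, by elementary means. We write $\mathcal P(\R^d)$ for the set of probability measures.

\begin{thm}[Main result I]\label{thm:main}
There is a constant $C$, depending only on $d$ and $\J$, with the following property. Let $\om\in L^\infty([0,\infty);\mathcal P(\R^d)\cap L^\infty(\R^d))$ be a weak solution of \eqref{eq:pde}, let $N\geq1$, and let $\ux_N$ solve \eqref{eq:ode}. Put
\[
M:=\|\om^0\|_{L^\infty},\qquad L:=1+\ln N+\ln_+\big(M^{\frac2d-1}H_N\big).
\]
Then for all $t\geq0$,
\begin{equation}\label{eq:main}
|F_N(t)|\leq\Big(|F_N(0)|+CtM^{2-\frac2d}LN^{-\frac2d}\Big)e^{CtML}.
\end{equation}
\end{thm}

\begin{remark}\label{rem:compare}
We have $M^{2-2/d}\leq M+M^2$ and $N^{-2/d}\leq N^{-2/(d^2-2)}$. For $N\geq2$ we also have $L\leq3L_0+\ln_+(1/M)$. Thus \eqref{eq:main} implies \eqref{eq:Ros} exactly as written whenever $N\geq\max\{2,1/M\}$. It implies \eqref{eq:Ros} for every $N\geq2$ if $L_0$ is replaced by $L_0+\ln_+(1/M)$.

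In \cite{Ros}, inequality \eqref{eq:Ros} is stated with no condition on $N$ or $M$. Some condition is necessary: with $C$ independent of $M$, the inequality is false for $N=1$, and also for $N=2$ as $M\to0$ (see Appendix \ref{app}). The form \eqref{eq:main} holds in these cases too.
\end{remark}

The short-time restriction is conjectured in \cite{Ros} to be an artifact of the proof. Our argument confirms this. We have not found the next statement in the literature; it is not used for Theorem \ref{thm:main}.

\begin{thm}[Main result II]\label{thm:global}
Let $\om$ be as in Theorem \ref{thm:main}, and let $(\ux_N)_{N\geq1}$ be solutions of \eqref{eq:ode} with $F_N(0)\to0$. For every $T>0$ there are $K,\gamma>0$, depending only on $d,\J,M,T$, such that for all large $N$,
\begin{equation}\label{eq:global}
\sup_{0\leq t\leq T}|F_N(t)|\leq K\big(|F_N(0)|+N^{-\frac2d}\big)^\gamma .
\end{equation}
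Moreover, $\om_N\to\om$ in $H^{-m}(\R^d)$ for every $m>d/2$, and hence weak-* as measures, uniformly on $[0,T]$.
\end{thm}

\subsection{Road map of proofs}
We write $\g$ as the time integral of the heat kernel and cut the integral at a time of order $N^{-2/d}$. The short-range part is pointwise nonnegative and the long-range part is positive definite, so the modulated energy controls each of them. This is the classical stability argument of Fisher and Ruelle \cite{FR}. Its use for the modulated energy, with a truncated integral over scales, is taken from \cite{HCRS25}. Heat kernels appear in related roles in \cite{NS,WZ}.

It is pointed out in \cite{HCRS25} that a Gaussian kernel satisfies no commutator estimate, which is why Bessel kernels are used there. Our observation is that one need not estimate scale by scale. The whole long-range part is $\g$ with one heat kernel on each side. Moving a heat kernel past the vector field leaves the stress-tensor term of \cite{Ser20} and a Friedrichs commutator \cite{Fri,DL}. The latter involves the total variation of $\om_N-\om$. But $|\om_N-\om|$ and $\om_N-\om$ differ only by the bounded function $2\om$, so this term is controlled by the modulated energy as well. No adapted radii, removal of the smearing, or fractional calculus are needed.

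To pass from Lipschitz fields to $u$, we follow \cite{Ros2D,Ros} (see also \cite{HCRS26,JQWZ}): we mollify $u$, and use $H_N$ to keep the particles apart. For Theorem \ref{thm:global} we notice instead that the troublesome part of the mollification error is almost a time derivative.

\subsection{Organization of article}
Section \ref{sec:pre} fixes notation and lists the heat-kernel bounds. Section \ref{sec:energy} gives the lower bound for the modulated energy, Section \ref{sec:key} the commutator estimate, and Section \ref{sec:proof} the two theorems. The appendix serves only to justify Remark \ref{rem:compare}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$, where $C$ depends only on $d$ and $\J$. The $L^q(\R^d)$ norm is $\|\cdot\|_q$, and $\hat\nu(\xi)=\int e^{-i\xi\cdot x}d\nu(x)$. In Sections \ref{sec:pre}--\ref{sec:key}, $\mu$ is a probability density with $\|\mu\|_\infty\leq1$. Since $\g$ and $|\nabla\g|$ are integrable on the unit ball and bounded outside it,
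\begin{equation}\label{eq:pot}
\|\g*\mu\|_\infty+\big\||\nabla\g|*\mu\big\|_\infty\lesssim1 .
\end{equation}

\subsection{The heat kernel}
Let $p_s(x):=(4\pi s)^{-d/2}e^{-|x|^2/4s}$, so that $\g=\int_0^\infty p_s\,ds$. For $\sigma>0$ we split
\[
\g=\f_\sigma+\g_\sigma,\qquad \f_\sigma:=\int_0^\sigma p_s\,ds,\qquad \g_\sigma:=\int_\sigma^\infty p_s\,ds .
\]
Both parts are nonnegative, $\g_\sigma$ is smooth with bounded derivatives, and
\[
\|\f_\sigma\|_1=\sigma,\qquad \g_\sigma(0)\lesssim\sigma^{1-\frac d2},\qquad -\Delta\g_\sigma=p_\sigma,\qquad \g_{2\sigma}=p_\sigma*\g_\sigma .
\]
Also $|\nabla\g_\sigma|\leq|\nabla\g|$, because each $\nabla p_s(x)$ is a negative multiple of $x$.

A power of $|x|/\sqrt s$ can be absorbed by doubling the time: $|x|p_s\lesssim\sqrt s\,p_{2s}$ and $|x||\nabla p_s|\lesssim p_{2s}$. Integrating the second bound in $s$, we have
\begin{equation}\label{eq:double}
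|x|\,p_\sigma(x)\lesssim\sqrt\sigma\,p_{2\sigma}(x),\qquad |x|\,|\nabla\f_\sigma(x)|\lesssim\f_{2\sigma}(x).
\end{equation}
Similarly, $\|\nabla p_s\|_1\lesssim s^{-1/2}$ and $\|\nabla^2p_s*\mu\|_\infty\lesssim\min\{s^{-1},s^{-1-d/2}\}$ integrate to
\begin{equation}\label{eq:moll}
\|\nabla\f_\sigma\|_1\lesssim\sqrt\sigma,\qquad \|\nabla^2\g_\sigma*\mu\|_\infty\lesssim1+\ln(1/\sigma),\qquad 0<\sigma\leq1 .
\end{equation}

\section{The Modulated Energy}\label{sec:energy}
Let $\mu_N$ be the empirical measure of $N$ distinct points, and put
\[
\nu:=\mu_N-\mu,\qquad F:=\off\g(x-y)\,d\nu(x)\,d\nu(y).
\]
Then $|\nu|=\mu_N+\mu$. So for every even integrable $k\geq0$,
\begin{equation}\label{eq:abs}
\iint k(x-y)\,d\big(|\nu|^{\otimes2}-\nu^{\otimes2}\big)=4\int k*\mu\,d\mu_N\leq4\|k\|_1 .
\end{equation}
The measure on the left does not charge the diagonal, so \eqref{eq:abs} holds with or without the diagonal. We introduce two nonnegative quantities,
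\begin{align}
D(\sigma)&:=\off\f_\sigma(x-y)\,d|\nu|^{\otimes2},\notag\\
E(\sigma)&:=\iint\g_\sigma(x-y)\,d\nu^{\otimes2}=\int\frac{e^{-\sigma|\xi|^2}}{|\xi|^2}|\hat\nu(\xi)|^2\frac{d\xi}{(2\pi)^d}.\label{eq:E}
\end{align}

\begin{lemma}\label{lem:energy}
Let $\tau:=N^{-2/d}$. There is a constant $C_0=C_0(d)$ such that
\[
Y:=F+C_0\tau\geq\max\{\tau,\,E(2\tau),\,D(4\tau)\}.
\]
\end{lemma}

\begin{proof}
Split $\g=\g_\sigma+\f_\sigma$, restore the diagonal in the first part, and apply \eqref{eq:abs} to the second:
\[
F=E(\sigma)-\frac{\g_\sigma(0)}N+\off\f_\sigma(x-y)\,d\nu^{\otimes2}\geq E(\sigma)+D(\sigma)-\frac{\g_\sigma(0)}N-4\sigma .
\]
Take $\sigma=2\tau$ and $\sigma=4\tau$, and note that $\tau^{1-d/2}/N=\tau$.
\end{proof}

\section{Key Proposition}\label{sec:key}
We keep the notation of Section \ref{sec:energy}. For a bounded vector field $v$, let
\[
I(v):=\off\big(v(x)-v(y)\big)\cdot\nabla\g(x-y)\,d\nu^{\otimes2}.
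\]
The three terms of $\nu^{\otimes2}$ that contain $\mu$ are bounded by means of \eqref{eq:pot}. With $b_i$ as in \eqref{eq:ode}, this gives the crude formula
\begin{equation}\label{eq:crude}
I(v)=\frac2N\sum_iv(x_i)\cdot b_i+O(\|v\|_\infty).
\end{equation}
For Lipschitz fields we have the sharp commutator estimate. The statement is known (see \cite[Theorem 1.1]{RS}); the proof is the point of this article.

\begin{prop}\label{prop:key}
If $v$ is bounded and Lipschitz, then $|I(v)|\lesssim\|\nabla v\|_\infty Y$.
\end{prop}

\begin{proof}
We may assume $\|\nabla v\|_\infty\leq1$. Split $\g=\f_{2\tau}+\g_{2\tau}$.

\smallskip
\emph{Step 1: Short range.} By \eqref{eq:double} and Lemma \ref{lem:energy}, the contribution of $\f_{2\tau}$ is at most
\[
\off|x-y|\,|\nabla\f_{2\tau}(x-y)|\,d|\nu|^{\otimes2}\lesssim D(4\tau)\leq Y .
\]

\smallskip
\emph{Step 2: Long range.} Let $h:=\g_\tau*\nu$. Then $-\Delta h=p_\tau*\nu$. By Plancherel's theorem, $\nabla h\in H^1$ and $\|\nabla h\|_2^2=E(2\tau)\leq Y$. The kernel $\nabla\g_{2\tau}$ is smooth and odd, so we may restore the diagonal and symmetrize. Since $\nabla\g_{2\tau}*\nu=p_\tau*\nabla h$, the contribution of $\g_{2\tau}$ equals
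\begin{equation}\label{eq:long}
2\int v\cdot(p_\tau*\nabla h)\,d\nu=2\int\nabla h\cdot\big(p_\tau*(v\nu)\big)\,dz=-2\int(v\cdot\nabla h)\Delta h\,dz+2\int\nabla h\cdot R\,dz,
\end{equation}
where
\[
R(z):=\int\big(v(x)-v(z)\big)p_\tau(z-x)\,d\nu(x).
\]
Integration by parts bounds the first term on the right of \eqref{eq:long}:
\[
-2\int(v\cdot\nabla h)\Delta h=\int\Big(2\sum_{k,l}\partial_kv_l\,\partial_kh\,\partial_lh-(\nabla\cdot v)|\nabla h|^2\Big)=O(Y).
\]
For the second term, \eqref{eq:double} gives $|R|\lesssim\sqrt\tau\,p_{2\tau}*|\nu|$. Using \eqref{eq:abs} with $k=p_{4\tau}$, we get
\[
\|R\|_2^2\lesssim\tau\iint p_{4\tau}(x-y)\,d|\nu|^{\otimes2}\leq\tau\iint p_{4\tau}(x-y)\,d\nu^{\otimes2}+4\tau\leq E(2\tau)+4\tau\lesssim Y .
\]
The third inequality follows from \eqref{eq:E} and $\tau e^{-4\tau|\xi|^2}\leq|\xi|^{-2}e^{-2\tau|\xi|^2}$. By Cauchy--Schwarz, the second term in \eqref{eq:long} is also $O(Y)$.
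\end{proof}

\section{Proof of Main Results}\label{sec:proof}
Replacing $\om(t,x)$ by $M^{-1}\om(t/M,M^{-1/d}x)$ and $x_i(t)$ by $M^{1/d}x_i(t/M)$ preserves \eqref{eq:ode} and \eqref{eq:pde}. It multiplies $F_N$ and $H_N$ by $M^{2/d-1}$, and it leaves \eqref{eq:main} invariant. So we assume $M=1$.

As usual, we take the weakly continuous representative of $\om$. The field $u$ is bounded, so a cutoff argument gives
\begin{equation}\label{eq:weak}
\int\psi\,d\om(t)=\int\psi\,d\om^0+\int_0^t\!\int u\cdot\nabla\psi\,d\om\,dt'
\end{equation}
for all $t\geq0$ and all smooth $\psi$ with $\psi$ and $\nabla\psi$ bounded.

We quote one standard fact about linear transport \cite[Section II]{DL}. If $u$ is bounded and divergence free, and $\nabla u\in L^\infty_tL^2_x$, then every bounded weak solution of $\partial_t\om+\nabla\cdot(u\om)=0$ satisfies $\|\om(t)\|_\infty\leq\|\om^0\|_\infty$. It applies here, because $\J$ is antisymmetric and $\|\nabla u\|_2\lesssim\|\om\|_2$. Hence Sections \ref{sec:pre}--\ref{sec:key} apply at each time with $\mu=\om(t)$ and $\mu_N=\om_N(t)$. We write $I_t$ and $Y(t)$ for the resulting quantities. The next identity is the usual starting point of the method \cite{Ser20,Ros}.

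\begin{lemma}\label{lem:deriv}
For all $t\geq0$, we have $F_N(t)=F_N(0)+\int_0^tI_{t'}(u(t'))\,dt'$.
\end{lemma}

\begin{proof}
Put $\beta_i:=b_i-(\nabla\g*\om)(x_i)$, so that $\dot x_i=u(x_i)+\J\beta_i$. Replace $\g$ in \eqref{eq:F} by the smooth even kernel $\g_\sigma$. The result is locally Lipschitz in time. We differentiate it, using \eqref{eq:weak} in each variable in which $\om$ appears, and obtain for a.e.\ $t$
\begin{align*}
\frac d{dt}\off\g_\sigma(x-y)\,d\nu^{\otimes2}
&=\off\big(u(x)-u(y)\big)\cdot\nabla\g_\sigma(x-y)\,d\nu^{\otimes2}\\
&\quad+\frac2N\sum_i\J\beta_i\cdot\int_{y\neq x_i}\nabla\g_\sigma(x_i-y)\,d\nu(y).
\end{align*}
Integrate over $[0,t]$ and let $\sigma\to0$. Dominated convergence applies, since $\g_\sigma\leq\g$, $|\nabla\g_\sigma|\leq|\nabla\g|$, the bound \eqref{eq:pot} holds, and the particles stay apart. The last sum becomes $\frac2N\sum_i\J\beta_i\cdot\beta_i=0$.
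\end{proof}

For $0<\sigma\leq1$, write $u=\J\nabla\g_\sigma*\om+w$, where $w:=\J\nabla\f_\sigma*\om$. By \eqref{eq:moll}, the first part has Lipschitz constant $O(1+\ln(1/\sigma))$, and $\|w\|_\infty\lesssim\sqrt\sigma$. We apply Proposition \ref{prop:key} to the first part and \eqref{eq:crude} to $w$:
\begin{equation}\label{eq:split}
I_t(u)=\frac2N\sum_iw(t,x_i)\cdot b_i+O\Big(\big(1+\ln(1/\sigma)\big)Y(t)+\sqrt\sigma\Big).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
Conservation of energy gives $\g(x_i-x_j)\leq N^2H_N$ for $i\neq j$. Since $|\nabla\g|\lesssim\g^{\frac{d-1}{d-2}}\leq(1+\g)^2$, it follows that $|b_i|\lesssim(1+N^2H_N)^2$. Choose
\[
\sqrt\sigma:=N^{-1}(1+N^2H_N)^{-2}.
\]
Then $1+\ln(1/\sigma)\lesssim L$, and both $\sqrt\sigma$ and the first term on the right of \eqref{eq:split} are $O(N^{-1})$. Therefore $|I_t(u)|\lesssim L\,(|F_N(t)|+N^{-2/d})$. By Lemma \ref{lem:deriv},
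\[
|F_N(t)|\leq|F_N(0)|+CtLN^{-\frac2d}+CL\int_0^t|F_N(t')|\,dt' ,
\]
and Gronwall's inequality gives \eqref{eq:main}.\qed

\subsection{Proof of Theorem \ref{thm:global}}
Let $\phi:=\f_\sigma*\om$, so that $0\leq\phi\leq\sigma$ and $w=\J\nabla\phi$. The function $\phi$ is $C^1$ and Lipschitz in $x$. By \eqref{eq:pde} and \eqref{eq:moll}, it is Lipschitz in $t$ with constant at most $\|\nabla\f_\sigma\|_1\|u\om\|_{L^\infty_{t,x}}\lesssim\sqrt\sigma$. Since $\J$ is antisymmetric, for a.e.\ $t$,
\[
w(t,x_i)\cdot b_i=-\nabla\phi(t,x_i)\cdot\dot x_i=-\frac d{dt}\big[\phi(t,x_i(t))\big]+O(\sqrt\sigma).
\]
Insert this into \eqref{eq:split} and use Lemma \ref{lem:deriv}. For $0\leq t_0\leq t$,
\[
Y(t)\leq Y(t_0)+2\sigma+C_1(t-t_0)\sqrt\sigma+C_1\big(1+\ln(1/\sigma)\big)\int_{t_0}^tY(t')\,dt',
\]
where $C_1=C_1(d,\J)$. Now $\sigma$ is no longer tied to $N$.

Let $c:=1/(4C_1)$. If $Y(t_0)\leq y\leq1$, we take $\sigma=y^2$, and Gronwall's inequality gives
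\[
Y(t)\leq\tfrac{13}4\,y\cdot e^{1/4}y^{-1/2}\leq5\sqrt y,\qquad t_0\leq t\leq t_0+c .
\]
By induction, $Y\leq25\,Y(0)^{2^{-n}}$ on $[0,nc]$, provided this bound is at most $1$. For $n=\lceil T/c\rceil$ the proviso holds for large $N$, because $Y(0)\to0$. Since $|F_N|\lesssim Y$ by Lemma \ref{lem:energy}, we obtain \eqref{eq:global} with $\gamma=2^{-n}$.

Finally, let $m>d/2$. We use \eqref{eq:E} where $\tau|\xi|^2\leq1$, and $|\hat\nu|\leq2$ elsewhere:
\[
\int(1+|\xi|^2)^{-m}|\hat\nu|^2\,d\xi\lesssim E(2\tau)+\int_{\tau|\xi|^2>1}|\xi|^{-2m}\,d\xi\leq Y(t)+C_{d,m}N^{1-\frac{2m}d}.
\]
The right side tends to zero uniformly on $[0,T]$. Weak-* convergence follows because $H^m$ is dense in $C_0(\R^d)$.\qed

\appendix
\section{The Cases Excluded in Remark \ref{rem:compare}}\label{app}
Here $M$ is not normalized, $\om$ is the bounded solution with the given datum (constructed as in \cite{Yud}), and $V:=\g*\om$. We fix orthonormal vectors $e,e'$ with $e\cdot\J e'<0$.

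\subsection{Two particles and small $M$}
Let $\om^0$ equal $M$ on the set $\{2<|y|<\rho,\ (y\cdot e)(y\cdot e')>0\}$ and $0$ elsewhere. Unit mass forces $\rho$ to be of order $M^{-1/d}$. Since $\nabla^2\g(y)$ is a positive multiple of $|y|^{-d-2}(d\,y\otimes y-|y|^2\mathrm{Id})$, reflection symmetry gives
\[
\nabla^2V(0,0)=aM\ln(\rho/2)\,(e\otimes e'+e'\otimes e),\qquad a=a(d)>0 .
\]
Moreover $|\nabla^3V(0,\cdot)|\lesssim M$ on the unit ball. Start the particles at $e$ and $0$. Then $L_0=O(1)$ and $F_2(0)=c_d/2+O(M^{1-2/d})$. The field $u$ is continuous in $(t,x)$. By Lemma \ref{lem:deriv} and the rescaled form of \eqref{eq:crude},
\[
\liminf_{t\downarrow0}\frac{F_2(t)-F_2(0)}t\geq\frac12\big(u(0,e)-u(0,0)\big)\cdot\nabla\g(e)-CM^{2-\frac2d}\geq a'M\ln(1/M)-CM
\]
for some $a'>0$ independent of $M$. On the other hand, \eqref{eq:Ros} would bound the left side by $CM$. This is a contradiction for small $M$.

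\subsection{One particle}
For $N=1$ we have $L_0=0$, so \eqref{eq:Ros} says that $|F_1(t)|\leq|F_1(0)|$. The particle is at rest, and $F_1(t)=\int V\,d\om-2V(t,x_1)$, where the first term is conserved. Let $\om^0$ consist of two equal narrow radial bumps centered at $\pm e$. At $t=0$ the center of mass has zero velocity, while the derivative of $\int y\otimes y\,d\om$ is, to leading order in the width, a nonzero multiple of $e\otimes\J e+\J e\otimes e$. So the leading term of $\partial_tV(0,x)$ at infinity is a nonzero quadrupole, which takes both signs. We can therefore choose $x_1$ far away with $F_1(0)>0$ and $F_1'(0)>0$, contradicting \eqref{eq:Ros}.

\end{document}
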